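\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\cset}{\mathcal C}
\newcommand{\Th}{\mathtt{Th}}
\newcommand{\Ax}{\mathtt{Ax}}
\newcommand{\Lat}{\mathtt{Lat}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Combining Nondeterminism with a Fair Coin: Finite and Infinite Axiomatisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
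We prove that nondeterministic choice, combined with a fair coin or with any finite set of coins, has no finite equational axiomatisation under the convex powerset semantics. The same holds for every process equivalence between convex bisimilarity and trace distribution equivalence. For the fair coin we give an exact presentation, with one indispensable axiom for each odd prime, and we show that finitely many equations suffice once the dual nondeterministic choice is added.
\end{abstract}

\section{Introduction}

Programs that toss coins and also make nondeterministic choices are commonly interpreted in the monad $\cset$ of non--empty finitely generated convex sets of probability distributions. This monad is presented by the equational theory of \emph{convex semilattices} \cite{BSV19}, which has a nondeterministic choice $\oplus$ and probabilistic choices $+_p$. Closely related equations underlie the complete axiomatisations of probabilistic bisimilarity \cite{BS01,MOW04}, of testing preorders \cite{DGHM08} and of several treatments of termination \cite{MSV21}.

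These results use one operation for every probability $p$, and hence infinitely many axioms. Many languages offer only finitely many coins, often just a fair one. The signature is then finite, and a basic question of process algebra \cite{AFIL05} applies: \emph{do finitely many equations prove all the valid ones?} For each effect alone they do. Nondeterminism needs the three semilattice axioms, and fair choice $x\circ y=x+_{1/2}y$ needs the three axioms of midpoint algebras \cite{JK83,ES01}. For the combination the question has, to our knowledge, not been answered.

The obvious candidate consists of these six axioms and the distributivity of $\circ$ over $\oplus$. Writing $s\le t$ for $s\oplus t=t$, consider
\begin{equation}\label{eq:h3}
(x\circ y)\circ y\ \le\ y\oplus\big((x\circ y)\circ x\big).
\end{equation}
This is valid, because $\frac14$ lies between $0$ and $\frac34$. We shall see that it fails in a four--element model of the seven axioms, and that no finite list of further equations repairs the defect.

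The closest earlier work is the following. Lopez and Simpson \cite{LS18} axiomatise preorders on infinite trees of fair and nondeterministic choices, using a Horn clause and closure under limits. The gap between midpoint closure and convex closure is familiar from the study of dyadic convex sets \cite{CMR14}. The algebras $(\mathbb N,\max,+,0)$ and $(\Z,\max,\min,+,0)$ have no finite basis \cite{AEI03,Rep83}. Those theorems concern addition, and the second one contrasts with what we find for averages.

\textbf{Contributions.}
\begin{enumerate}
\item We prove in Section~\ref{sec:neg} that for every finite non--empty set of real coins the valid equations have no finite basis. This remains true if all purely probabilistic laws are granted for free.
\item In Section~\ref{sec:fair} we give a presentation for the fair coin. It consists of the seven axioms and one two--variable axiom for each odd prime, and none of the latter can be omitted. A single Horn rule can replace them all.
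\item In Section~\ref{sec:dual} we add the dual nondeterministic choice and obtain a finite basis for $(\R,\max,\min,\circ)$. One auxiliary operation thus restores finite axiomatisability, as the left merge does for parallel composition \cite{BK84,Mol90}.
\item In Section~\ref{sec:proc} we extend the negative result to closed process terms with at least two actions, uniformly for all equivalences between convex bisimilarity and trace distribution equivalence.
\end{enumerate}
The proof of the last result is in the Appendix. All other proofs are given in full where the results appear.

\section{Background}

We use standard notions of universal algebra. The label ``Proposition'' is reserved for facts that are known or routine.

\subsection{Terms and convex sets of distributions}

A \emph{coin} is a real number $p\in(0,1)$. For a non--empty set $P$ of coins, the \emph{$P$--terms} are given by
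\[
t::=x\mid t\oplus t\mid t+_p t\qquad(p\in P).
\]
A term without $\oplus$ is \emph{probabilistic}. We regard finitely supported distributions on the variables as real vectors. We write $\delta_x$ for the Dirac distribution and $\conv$ for convex hull.

\begin{definition}[Semantics]
The finite set $\gen(t)$ is defined by $\gen(x)=\{\delta_x\}$ and
\begin{align*}
\gen(s\oplus t)&=\gen(s)\cup\gen(t),\\
\gen(s+_pt)&=p\,\gen(s)+(1-p)\,\gen(t),
\end{align*}
where the last sum is a Minkowski sum. The denotation of $t$ in $\cset$ is $\sem t=\conv(\gen(t))$. An equation $s=t$ is \emph{valid} if $\sem s=\sem t$. We let $\Th(P)$ be the set of valid equations between $P$--terms.
\end{definition}

A probabilistic term denotes one distribution, whose support is the set of variables occurring in the term.

\begin{proposition}\label{prop:reals}
An equation is valid if and only if it holds in $\R$, with $x\oplus y=\max(x,y)$ and $x+_py=px+(1-p)y$.
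\end{proposition}
\begin{proof}
Under an assignment $\xi$, the value of $t$ is $\max_{\varphi\in\gen(t)}\langle\varphi,\xi\rangle$. This is the support function of the polytope $\sem t$, and it determines the polytope.
\end{proof}

\subsection{The standard axioms}

\begin{definition}[Theory $\Ax(P)$]
The set $\Ax(P)$ consists of associativity, commutativity and idempotence of $\oplus$, all valid equations between probabilistic $P$--terms, and, for $p\in P$, the laws
\begin{align*}
x+_p(y\oplus z)&=(x+_py)\oplus(x+_pz),\\
(y\oplus z)+_px&=(y+_px)\oplus(z+_px).
\end{align*}
\end{definition}

When $P=(0,1)$ this is the theory of convex semilattices, and it proves all of $\Th(P)$ \cite{BSV19}. In the presence of $\Ax(P)$ we identify a probabilistic term with its distribution. A \emph{hull inequality} is an inequality
\[
\varphi\le\varphi_1\oplus\dots\oplus\varphi_k
\]
between probabilistic terms such that $\varphi=\sum_i\alpha_i\varphi_i$ for some reals $\alpha_i\ge0$ with sum $1$. We call the $\alpha_i$ \emph{coefficients} for the inequality.

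\begin{proposition}\label{prop:nf}
In $\Ax(P)$:
\begin{enumerate}
\item all operations are monotone for $\le$;
\item every term $t$ equals $\bigoplus\gen(t)$;
\item every valid equation is equivalent to finitely many hull inequalities.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two items follow from the semilattice and distributivity laws. By the second, $s=t$ is equivalent to the inequalities $\varphi\le\bigoplus\gen(t)$ for $\varphi\in\gen(s)$, together with the symmetric ones. These are hull inequalities when $\sem s=\sem t$.
\end{proof}

The probabilistic terms over the fair coin denote exactly the \emph{dyadic} distributions, i.e., those with values in $\Z[\half]$.

\begin{proposition}[Midpoint algebras \cite{JK83}]\label{prop:mid}
All valid equations between probabilistic terms over $\circ$ follow from
\begin{gather*}
x\circ x=x,\qquad x\circ y=y\circ x,\\
(x\circ y)\circ(z\circ w)=(x\circ z)\circ(y\circ w).
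\end{gather*}
\end{proposition}
\begin{proof}
By idempotence, expand both terms to complete binary trees of equal depth. Each variable then labels equally many leaves in the two trees. So it suffices to show that the leaves can be permuted arbitrarily. Depth $1$ is commutativity. For larger depth, induction gives all permutations within each half, and the third axiom exchanges the two middle quarters. These generate the full symmetric group.
\end{proof}

Thus $\Ax(\{\half\})$ is equivalent to the seven axioms mentioned in the Introduction.

\section{Finitely many coins: no finite presentation}\label{sec:neg}

We begin with the equations that escape any finite set of axioms. For every $k\ge2$ there is a probabilistic term with $k$ leaves of the same probability $\sigma$. For instance, the complete $+_p$--tree of depth $2n$ has $\binom{2n}{n}$ leaves of probability $p^n(1-p)^n$. We fix one such tree for each $k$. For the fair coin we take the complete tree of depth $\lceil\log_2k\rceil$.

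\begin{definition}[Axiom $H_k$]\label{def:H}
For $0\le j\le k$, let $u_j$ be the term obtained by putting $x$ at $j$ of these $k$ leaves and $y$ at all other leaves of the tree. The axiom $H_k$ is
\[
u_1\le y\oplus u_k .
\]
\end{definition}

The term $u_j$ denotes $j\sigma\,\delta_x+(1-j\sigma)\,\delta_y$. So $H_k$ is a hull inequality, with coefficients $1-\frac1k$ and $\frac1k$. For the fair coin, $H_3$ is \eqref{eq:h3}.

\begin{theorem}\label{thm:neg}
Let $P$ be a finite non--empty set of coins, and let $E\subseteq\Th(P)$ be finite. There is a prime $q$ such that $\Ax(P)\cup E$ does not prove $H_q$. In particular, $\Th(P)$ has no finite basis.
\end{theorem}

We prove the theorem by reducing probabilities to a finite field. The resulting algebras have one extra element, which absorbs probabilistic choice. Such \emph{black--hole} elements appear in \cite{MOW04,SW18}, and the underlying semilattice is a flat one in the sense of \cite{Jac08}.

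\begin{definition}[Algebra $B_h$]
Let $R$ be a subring of $\R$ that contains $p$, $\frac1p$ and $\frac1{1-p}$ for all $p\in P$. Let $h:R\to F$ be a unital ring homomorphism to a field. The algebra $B_h$ has carrier $F\cup\{\top\}$ and operations
\begin{align*}
c\oplus d&=\begin{cases}c&c=d\\ \top&\text{otherwise,}\end{cases}\\
c+_pd&=\begin{cases}h(p)c+h(1-p)d&c,d\in F\\ \top&\text{otherwise.}\end{cases}
\end{align*}
\end{definition}

Note that $h(p)$ and $h(1-p)$ are non--zero, since $p$ and $1-p$ are units of $R$.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item $B_h$ satisfies $\Ax(P)$.
\item $B_h$ satisfies every hull inequality that has coefficients in $R$.
\item If $F$ has characteristic $q>0$, then $H_q$ fails in $B_h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a probabilistic term with distribution $\varphi$, and an assignment $\rho$. The term has value $\top$ if $\rho(x)=\top$ for some $x$ in the support of $\varphi$. Otherwise its value is $\sum_xh(\varphi(x))\rho(x)$.

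For item (1), this value depends only on $\varphi$, so the probabilistic laws hold. The semilattice laws are clear. Both sides of a distributivity law equal $\top$ if some variable has value $\top$, and they agree if $y$ and $z$ have the same value. In the remaining case both sides equal $\top$, because $+_p$ is injective in each argument on $F$.

For item (2), let $\varphi=\sum_i\alpha_i\varphi_i$ with $\alpha_i\in R$. If $\bigoplus_i\varphi_i$ has value $\top$, the inequality holds. Otherwise all the $\varphi_i$ have one value $c\in F$, and no variable in their supports has value $\top$. The support of $\varphi$ lies in the union of these supports. Hence $\varphi$ has value $\sum_ih(\alpha_i)c=c$.

For item (3), assign $1$ to $x$ and $0$ to $y$. Then $u_q$ has value $q\,h(\sigma)=0$, so $y\oplus u_q$ has value $0$. The term $u_1$ has value $h(\sigma)$. This is non--zero because $\sigma$ is a product of units of $R$. So $u_1\oplus y\oplus u_q$ has value $\top\neq0$.
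\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By Proposition~\ref{prop:nf} we may assume that $E$ consists of hull inequalities. Choose coefficients for each of them. Let $R$ be the ring generated by these coefficients and by $p,\frac1p,\frac1{1-p}$ for $p\in P$. Let $h:R\to F$ be the quotient by a maximal ideal.

A field that is finitely generated as a ring is finite \cite[Ch.~7, Ex.~6]{AM69}. So $F$ has prime characteristic $q$. By Lemma~\ref{lem:B}, the algebra $B_h$ satisfies $\Ax(P)\cup E$ and refutes $H_q$.
\end{proof}

\section{The fair coin and its presentation}\label{sec:fair}

In this section $P=\{\half\}$, and we write $\Ax$ and $\Th$ without the argument. The denotations of terms are the polytopes with dyadic vertices, and they form a submonad of $\cset$. We show that the obstructions found above are the only ones, which gives a presentation of this submonad.

\begin{theorem}\label{thm:fair}
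The axioms $\Ax\cup\{H_q\mid q\text{ an odd prime}\}$ prove exactly the equations of $\Th$. No $H_q$ follows from the remaining axioms.
\end{theorem}

Fix a finite non--empty set $S$ of dyadic distributions. Let $\overline S$ be the set of dyadic distributions $\varphi$ for which the axioms prove $\varphi\le\bigoplus S$. Our aim is to show that $\overline S$ contains every dyadic point of $\conv(S)$. It has two closure properties.
\begin{itemize}
\item[(a)] It contains $S$ and is closed under midpoints, by monotonicity and idempotence. Hence it is closed under convex combinations with dyadic coefficients.
\item[(b)] Let $q$ be an odd prime and $N=2^{\lceil\log_2q\rceil}$. If $\varphi$ and $\varphi+qz$ belong to $\overline S$, and $\varphi+Nz$ is a dyadic distribution, then $\varphi+z\in\overline S$.
\end{itemize}
For (b), instantiate $H_q$ with $y:=\varphi$ and $x:=\varphi+Nz$. The term $u_j$ then denotes $\varphi+jz$.

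\begin{lemma}\label{lem:segment}
If $\varphi,\psi\in\overline S$, then $\overline S$ contains every dyadic distribution $\theta$ on the segment from $\varphi$ to $\psi$.
\end{lemma}
\begin{proof}
Assume that $\theta$ is not an endpoint. Write $\theta=\varphi+\frac jk(\psi-\varphi)$ with $0<j<k$ coprime integers, and put $z=(\psi-\varphi)/k$. The vectors $jz$ and $kz$ are dyadic, so $z$ is dyadic by B\'ezout's identity. Thus $\varphi+tz$ is a dyadic distribution for every dyadic $t\in[0,k]$. Let $T$ be the set of such $t$ with $\varphi+tz\in\overline S$. It contains $0$ and $k$ and is closed under midpoints. We must show $j\in T$.

Suppose that $m2^{-r}\in T$ with $m$ a positive integer, and that $q$ is an odd prime dividing $m$. Put $t=\frac mq2^{-r-1}$. Then $qt\in T$, since it is the midpoint of $0$ and $m2^{-r}$. Moreover $Nt<2qt=m2^{-r}\le k$. Property (b), applied to the vector $tz$, gives $t\in T$. Starting from $k$, we can remove all odd prime factors in this way. After further halving, $T$ contains $2^{-r}$ for some $r\ge0$.

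List the finite set $T\cap2^{-r}\Z$ in increasing order, and measure gaps in units of $2^{-r}$. Every gap between consecutive elements is odd, since otherwise their midpoint would be in the list. So for three consecutive elements, the midpoint of the outer two is in the list, and it must be the middle one. All gaps are therefore equal. The first gap is $1$ and the last element is $k$, so $j\in T$.
\end{proof}

\begin{lemma}\label{lem:hull}
Every dyadic $\theta\in\conv(S)$ belongs to $\overline S$.
\end{lemma}
\begin{proof}
A rational linear system with a non--negative real solution has a non--negative rational one. So $\theta=\sum_{i=1}^n\alpha_i\varphi_i$, with $\varphi_i\in S$ and positive rationals $\alpha_i$ of sum $1$. We may assume $n\ge2$. Let $k$ be a common denominator of the $\alpha_i$. As $k\,\Z[\half]$ is dense in $\R$, it contains a number $c$ with $1<c<1/(1-\alpha_1)$. Put
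\[
\psi=\varphi_1+c(\theta-\varphi_1)=\big(1-c(1-\alpha_1)\big)\varphi_1+\sum_{i\ge2}c\alpha_i\varphi_i .
\]
These coefficients are positive and dyadic, so $\psi\in\overline S$ by (a). The point $\theta$ lies between $\varphi_1$ and $\psi$, and Lemma~\ref{lem:segment} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
All the axioms are valid. By Lemma~\ref{lem:hull} they prove every hull inequality, so they are complete by Proposition~\ref{prop:nf}.

For independence, let $R$ be the ring of rationals with denominator prime to $q$, and let $h$ be reduction modulo $q$. For every odd prime $q'\ne q$, the axiom $H_{q'}$ has coefficients in $R$. By Lemma~\ref{lem:B}, the algebra $B_h$ satisfies all the axioms except $H_q$.
\end{proof}

The new axioms have two variables, so four variables suffice for the whole presentation. They can also be traded for one rule, a form of R\aa dstr\"om's cancellation law \cite{Rad52}.

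\begin{corollary}\label{cor:horn}
The seven axioms, together with the Horn rule $x\le x\circ y\Rightarrow x\le y$, prove exactly the equations of $\Th$.
\end{corollary}
\begin{proof}
The rule holds in $\R$, so it is sound by Proposition~\ref{prop:reals}. To derive $H_q$, put $w=u_0\oplus u_1\oplus\dots\oplus u_q$ and $c=u_0\oplus u_q$, where $u_0=y$. We have $u_j=u_{2j}\circ u_0$ for $j<q/2$, and $u_j=u_{2j-q}\circ u_q$ for $j>q/2$. Hence $w\le w\circ c$, and the rule gives $u_1\le w\le c$.
\end{proof}

The next corollary explains what the seven axioms miss. A biased coin simulated by fair tosses mentions its arguments several times, and its distributivity over $\oplus$ need not be derivable.

\begin{corollary}
If $P$ is the set of all dyadic coins, then $\Ax(P)$ proves all of $\Th(P)$.
\end{corollary}
\begin{proof}
Each $+_p$ is provably equal to a term in $\circ$, so it suffices to derive $H_q$. Let $p=q/2^{\lceil\log_2q\rceil}$, so that $u_q=x+_py$. Monotonicity and the distributivity of $+_p$ give
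\[
u_1\le u_q[x\oplus y/x]=(x\oplus y)+_py=u_q\oplus y.\qedhere
\]
\end{proof}

\section{The dual choice and a finite presentation}\label{sec:dual}

We now add a binary operation $\otimes$, interpreted in $\R$ as minimum. Terms over $\oplus$, $\otimes$ and $\circ$ describe finite stochastic games between a maximiser and a minimiser.

\begin{definition}[Theory $\Lat$]
The finite set $\Lat$ consists of the axioms of distributive lattices for join $\oplus$ and meet $\otimes$, the three axioms of Proposition~\ref{prop:mid}, and
\begin{align*}
x\circ(y\oplus z)&=(x\circ y)\oplus(x\circ z),\\
x\circ(y\otimes z)&=(x\circ y)\otimes(x\circ z).
\end{align*}
\end{definition}

\begin{theorem}\label{thm:lat}
An equation holds in $(\R,\max,\min,\circ)$ if and only if it follows from $\Lat$. In particular, the $\otimes$--free consequences of $\Lat$ are exactly the equations of $\Th$.
\end{theorem}

The key fact is that a prime filter cuts every dyadic segment at a single point. Let $L$ be a model of $\Lat$, let $a,b\in L$, and let $N$ be a power of two. For $0\le j\le N$, let $e_j$ be the value of the complete $\circ$--tree with $j$ leaves $a$ and $N-j$ leaves $b$. By Proposition~\ref{prop:mid}, the positions of the leaves do not matter, and $e_{(i+j)/2}=e_i\circ e_j$ whenever $i+j$ is even.

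\begin{lemma}\label{lem:cut}
Let $\Phi$ be a prime filter of $L$ with $a\in\Phi$ and $b\notin\Phi$. There is an integer $m$ such that $e_j\in\Phi$ if and only if $j>m$.
\end{lemma}
\begin{proof}
Monotonicity and idempotence give $c\otimes d\le c\circ d\le c\oplus d$. Since $\Phi$ is a filter and its complement is an ideal, both are closed under $\circ$. By repeated halving, if $e_i$ and $e_{i+2^r}$ are on the same side of $\Phi$, then so are all the $e_j$ between them.

We have $e_0=b\notin\Phi$ and $e_N=a\in\Phi$. Halve the interval $[0,N]$. One half has both ends on the same side, so it lies entirely on that side. The other half again starts outside $\Phi$ and ends inside. Continuing with that half, we reach the required interval $[m,m+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lat}]
The axioms hold in $\R$. Conversely, by distributivity every term equals a lattice polynomial in probabilistic terms. Using disjunctive and conjunctive normal forms, it suffices to derive each inequality
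\[
\varphi_1\otimes\dots\otimes\varphi_r\ \le\ \psi_1\oplus\dots\oplus\psi_s
\]
between probabilistic terms that holds in $\R$.

The polytopes $\conv\{\varphi_i\}$ and $\conv\{\psi_j\}$ intersect. Otherwise a separating functional would give an assignment $\xi$ with $\min_i\langle\varphi_i,\xi\rangle>\max_j\langle\psi_j,\xi\rangle$. We can choose a common point with rational coefficients on both sides. Clearing denominators yields two lists of the same length $k$ with
\[
\varphi_{i_1}+\dots+\varphi_{i_k}=\psi_{j_1}+\dots+\psi_{j_k}.
\]
Let $N$ be the least power of two with $N\ge k$, so that $N-k<k$. Write $M$ for the complete $\circ$--tree with $N$ leaves. For a fresh variable $z$, Proposition~\ref{prop:mid} gives
\begin{multline}\label{eq:pad}
M(\varphi_{i_1},\dots,\varphi_{i_k},z,\dots,z)\\
=M(\psi_{j_1},\dots,\psi_{j_k},z,\dots,z).
\end{multline}

Fix a model $L$ of $\Lat$ and an assignment. Let $a$ be the value of $\bigotimes_i\varphi_i$, and let $b$ be the value of $\bigoplus_j\psi_j$. Each $\varphi_i$ has value at least $a$, and each $\psi_j$ has value at most $b$. Taking $z=b$ and then $z=a$ in \eqref{eq:pad}, monotonicity gives
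\[
e_k\le b\qquad\text{and}\qquad a\le e_{N-k}.
\]
Suppose that $a\not\le b$. As $L$ is distributive, some prime filter $\Phi$ contains $a$ but not $b$. Then $e_k\notin\Phi$ and $e_{N-k}\in\Phi$. Lemma~\ref{lem:cut} gives $k\le m<N-k$, a contradiction. So the inequality holds in every model of $\Lat$.

The last sentence of the theorem follows from Proposition~\ref{prop:reals}.
\end{proof}

\section{Examples of Applications}\label{sec:proc}

Table~\ref{tab} collects the results obtained so far.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Operations & Equational basis\\
\hline
$\oplus$, finitely many coins & none is finite\\
$\oplus$, fair coin & $\Ax$ and $H_q$ for odd primes $q$\\
$\oplus$, all dyadic coins & $\Ax(P)$\\
$\oplus$, $\otimes$, fair coin & $\Lat$ (finite)\\
\hline
\end{tabular}
\caption{Overview of the presentations}\label{tab}
\end{table}

As a first example, take $F=\Z/3\Z$, where $c\circ d=2(c+d)$, and assign $1$ to $x$ and $0$ to $y$. Then $x\circ y=2$, $(x\circ y)\circ y=1$ and $(x\circ y)\circ x=0$. So \eqref{eq:h3} fails in the four--element algebra $B_h$.

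We now turn to processes. We use the calculus of Mio, Sarkis and Vignudelli \cite{MSV21}, with a set of actions $c$ and with coins restricted to $P$:
\[
t::=\nil\mid c.t\mid t\oplus t\mid t+_pt .
\]
The denotation of a process is a polytope of distributions on \emph{atoms}. We put $\sem\nil=\{\delta_\star\}$ and $\sem{c.t}=\{\delta_{(c,\sem t)}\}$, and interpret the two choices as before. Processes are \emph{convex bisimilar} when their denotations coincide.

\begin{corollary}
For the fair coin, each of the systems in Theorem~\ref{thm:fair}, Corollary~\ref{cor:horn} and Theorem~\ref{thm:lat} proves two $\otimes$--free processes equal if and only if they are convex bisimilar.
\end{corollary}
\begin{proof}
Completeness is by induction on the nesting depth of prefixes. By the induction hypothesis, prefixed subterms that denote the same atom are provably equal. After identifying them, we treat atoms as variables, and what remains is an instance of an equation of $\Th$.

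For soundness, let $s$ and $t$ be non--bisimilar. Choose $d$ assignments of reals to atoms such that any two distinct polytopes denoted by subterms of $s$ and $t$ have different support values under at least one of them. Each subterm then receives a vector in $\R^d$ that determines its denotation. So we can interpret $\nil$ and the prefixes on $\R^d$ in such a way that every subterm evaluates to its vector. With pointwise operations, $\R^d$ is a model of all three systems, and it separates $s$ from $t$.
\end{proof}

The negative result does not transfer automatically. An axiomatisation for processes need only prove closed equations, and coarser equivalences offer more axioms. To treat many equivalences at once, fix two distinct actions $a$ and $b$. For $\eta\in[-1,1]$, define $\val_\eta$ by reading $\oplus$ as maximum, $+_p$ as weighted average, and
\[
\val_\eta(\nil)=0,\qquad\val_\eta(c.t)=1+\eta\,[c=b]+\val_\eta(t).
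\]
Here $[c=b]$ is $1$ if $c=b$ and $0$ otherwise. Thus $\val_\eta(t)$ is the best expected reward when $b$ pays $1+\eta$ and every other action pays $1$.

\begin{theorem}\label{thm:proc}
Let $P$ be finite and non--empty, and assume that there are at least two actions. Let $\sim$ be an equivalence on processes such that:
\begin{enumerate}
\item all closed instances of $\Th(P)$ hold for $\sim$;
\item $s\sim t$ implies $\val_\eta(s)=\val_\eta(t)$ for all $\eta\in[-1,1]$.
\end{enumerate}
Let $E$ be a finite set of equations, possibly with variables and prefixes, whose closed instances hold for $\sim$. Then there are processes $s\sim t$ that $\Ax(P)\cup E$ does not prove equal.
\end{theorem}

Convex bisimilarity satisfies condition (1) by definition. Trace distribution equivalence \cite{Seg95} satisfies condition (2), because $\val_\eta$ is the largest expectation of a function of the trace. (Rewards are non--negative, so a scheduler gains nothing by stopping early.) The theorem therefore covers every equivalence between these two, including probabilistic simulation equivalence \cite{Seg95}. It also covers the congruence obtained by adding the law $x\oplus\nil=x$ to convex bisimilarity, which is studied in \cite{MSV21}.

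\section{Directions for future work}

Theorem~\ref{thm:neg} holds for all finite sets of coins, whereas our presentations are built on the fair coin. It is natural to ask for a presentation for every set of rational coins, and for a description of the infinite sets $P$ for which $\Ax(P)$ is complete.

Theorem~\ref{thm:proc} uses two actions. It does not cover equivalences that only compare the best probability of each single trace, such as the may--trace semantics of \cite{BSV19}. We leave both cases open.

\appendix

\subsection{Proofs for Section~\ref{sec:proc}}

We prove Theorem~\ref{thm:proc}. The countermodel records the best expected number of actions, together with a value in $B_h$ that describes the schedulers attaining it.

We first close $E$ under replacing variables by $\nil$. The set remains finite, and its closed instances still hold for $\sim$.

For a process term $t$ with variables, define a finite set $G(t)$ of triples $(\ell,m,w)$. Here $\ell$ is an expected number of actions, $m$ is an expected number of $b$'s, and $w$ is a vector of non--negative weights on the variables:
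\begin{align*}
G(\nil)&=\{(0,0,0)\},\qquad G(x)=\{(0,0,\delta_x)\},\\
G(c.t)&=G(t)+(1,[c=b],0),\\
G(s\oplus t)&=G(s)\cup G(t),\\
G(s+_pt)&=p\,G(s)+(1-p)\,G(t).
\end{align*}
All coordinates lie in the ring generated by $P$. For a real vector $\xi$ indexed by the variables, let $G_\xi(t)$ be the set of points of $G(t)$ that maximise $\ell+\langle w,\xi\rangle$.

\begin{lemma}\label{lem:face}
If $s=t$ belongs to $E$ and all entries of $\xi$ are positive, then $\conv\,G_\xi(s)=\conv\,G_\xi(t)$.
\end{lemma}
\begin{proof}
We restrict attention to the finitely many variables of $s$ and $t$. By induction on $t$, every closed substitution $\tau$ satisfies
\[
\val_\eta(t\tau)=\max_{(\ell,m,w)\in G(t)}\Big(\ell+\eta m+\sum_xw_x\val_\eta(\tau(x))\Big).
\]
The value of a process without $b$ does not depend on $\eta$. The set of such values contains $\mathbb N$ and is closed under $+_p$, so it is dense in $[0,\infty)$.

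By condition (2) and continuity, the support functions of $\conv\,G(s)$ and $\conv\,G(t)$ agree at $(1,\eta,\zeta)$ for all $\eta\in[-1,1]$ and all $\zeta\ge0$. By homogeneity, they agree on a neighbourhood of $(1,0,\xi)$. Hence they have the same subdifferential at that point. This subdifferential is the face exposed by $(1,0,\xi)$, which is $\conv\,G_\xi(s)$ for the first polytope and $\conv\,G_\xi(t)$ for the second.
\end{proof}

As $s=t$ ranges over $E$ and $\xi$ over positive vectors, only finitely many pairs $(G_\xi(s),G_\xi(t))$ occur. For each pair, write every point of either set as a convex combination of the points of the other. Let $R$ be the ring generated by all the coefficients used, and by $p,\frac1p,\frac1{1-p}$ for $p\in P$. As in the proof of Theorem~\ref{thm:neg}, there is a homomorphism $h:R\to F$ onto a finite field, say of characteristic $q$.

\begin{definition}[Algebra $M_h$]
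The carrier of $M_h$ is $\{(0,0)\}\cup\big((0,\infty)\times B_h\big)$. The constant $\nil$ is $(0,0)$, and $+_p$ acts componentwise. Prefixes are given by
\[
c.(r,e)=(1+r,\ e+[c=b]),
\]
where $\top+0=\top+1=\top$. The element $(r,e)\oplus(r',e')$ is the argument with the larger first component if $r\ne r'$. It is $(r,e\oplus e')$ if $r=r'$.
\end{definition}

\begin{lemma}\label{lem:M}
$M_h$ satisfies $\Ax(P)\cup E$.
\end{lemma}
\begin{proof}
The semilattice laws are immediate, and the probabilistic laws hold componentwise. Distributivity follows from Lemma~\ref{lem:B} and the strict monotonicity of $+_p$ on $\R$.

Let $s=t$ belong to $E$, and assign $(\xi_x,e_x)$ to each variable $x$. A variable with value $(0,0)$ can be replaced by $\nil$, which gives another equation of $E$. So we may assume that every $\xi_x$ is positive.

For a point $g=(\ell,m,w)$ with coordinates in $R$, put $\lab(g)=\top$ if $w_x>0$ for some $x$ with $e_x=\top$. Otherwise put
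\[
\lab(g)=h(m)+\sum_{x:\,w_x>0}h(w_x)e_x .
\]
We claim that every term $t$ has value
\[
\Big(\max_{(\ell,m,w)\in G(t)}\big(\ell+\langle w,\xi\rangle\big),\ \bigoplus_{g\in G_\xi(t)}\lab(g)\Big).
\]
The proof is by induction on $t$. The cases of variables, $\nil$ and $\oplus$ follow from the definitions. For a prefix, adding a constant commutes with $\oplus$ in $B_h$. For $t=t_1+_pt_2$, we use distributivity in $B_h$ and the identities
\begin{align*}
G_\xi(t)&=p\,G_\xi(t_1)+(1-p)\,G_\xi(t_2),\\
\lab\big(pg+(1-p)g'\big)&=\lab(g)+_p\lab(g').
\end{align*}

By Lemma~\ref{lem:face}, the values of $s$ and $t$ have the same first component. Suppose that the second component for $t$ is some $f\in F$. Then every point of $G_\xi(t)$ has label $f$. Each $g\in G_\xi(s)$ is a convex combination $\sum_i\alpha_ig_i$ of these points, with $\alpha_i\in R$. A variable of positive weight in $g$ has positive weight in some $g_i$, so its second component is not $\top$. Hence $\lab(g)=\sum_ih(\alpha_i)f=f$, and the second component for $s$ is also $f$.

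The same argument applies with $s$ and $t$ exchanged. So the two second components are either the same element of $F$, or both $\top$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proc}]
Consider the closed instance of $H_q$ with $x:=b.\nil$ and $y:=a.\nil$. It holds for $\sim$ by condition (1). In $M_h$ the two substituted processes have values $(1,1)$ and $(1,0)$. Every term built from them by $\oplus$ and $+_p$ has first component $1$, and its second component is computed in $B_h$. By the calculation in Lemma~\ref{lem:B}(3), the instance fails in $M_h$. By Lemma~\ref{lem:M}, it does not follow from $\Ax(P)\cup E$.
\end{proof}

\end{document}
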